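\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\FF}{{\cal F}}
\newcommand{\Zt}{\mathbb Z_2}
\newcommand{\coind}{{\rm coind}}
\newcommand{\cd}{{\rm cd}}

\title{Local chromatic number of Kneser graphs and the strength of
Dol'nikov's obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simonyi, Tardos, and Vre\'cica proved that strongly topologically
$t$-chromatic graphs, among them the $t$-chromatic Kneser graphs, have local
chromatic number at least $\lfloor t/2\rfloor+2$. For Kneser graphs we raise
this bound to the optimal value $t$: the local chromatic number of $KG(n,k)$
is $n-2k+2$ for all $n\ge 2k$. More generally, we show that Dol'nikov's lower
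bound on the chromatic number, the $2$-colorability defect, is a lower bound on
the local chromatic number.

We also prove that defect $t$ implies strong topological $t$-chromaticity,
answering a question of Daneshpajouh and Meunier. Finally, for even $t$ we
determine which multicolored complete bipartite subgraphs are forced by strong
topological $t$-chromaticity alone. This answers a question of Simonyi, Tardos,
and Vre\'cica in the negative.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification.} Primary 05C15; Secondary 55M20.

\noindent
{\it Key words and phrases.} Local chromatic number, Kneser graph, colorability
defect, Borsuk-Ulam theorem.
\end{abstract}

\section{Introduction}

A proper coloring of a graph may use many colors altogether and still show only
a few of them around each vertex. Erd\H{o}s, F\"uredi, Hajnal, Komj\'ath,
R\"odl, and Seress \cite{EFHKRS} introduced the parameter that measures this.
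We write $N(v)$ for the set of neighbors of a vertex $v$.

\begin{defi} {\rm(\cite{EFHKRS})}
The {\em local chromatic number} $\psi(G)$ is the least integer $l$ such that
$G$ has a proper coloring, with any number of colors, in which every set
$N(v)\cup\{v\}$ receives at most $l$ colors.
\end{defi}

We always have $\psi(G)\le\chi(G)$, but $\psi(G)=3$ puts no upper bound on
$\chi(G)$ \cite{EFHKRS}. One can therefore ask of each lower bound on the
chromatic number how much of it survives for $\psi$. For the topological method
of Lov\'asz \cite{Lov} this was first studied by Simonyi and Tardos \cite{ST},
who obtained $\psi(G)\ge\lceil t/2\rceil+1$ for topologically $t$-chromatic
graphs. Simonyi, Tardos, and Vre\'cica \cite{STV} obtained
$\psi(G)\ge\lfloor t/2\rfloor+2$ for strongly topologically $t$-chromatic
graphs, $t\ge3$. (These terms are defined in Section~\ref{prel}.) Each bound is
best possible under its own hypothesis. The second one is the exact value for
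$t$-chromatic Schrijver, Borsuk, and generalized Mycielski graphs with large
enough parameters.

These papers did not determine the value for Kneser graphs, the original
application of the method. The vertices of $KG(n,k)$, $n\ge2k$, are the
$k$-subsets of $[n]=\{1,\dots,n\}$, and disjoint sets are adjacent. Its
chromatic number is $t=n-2k+2$ \cite{Lov}. To our knowledge, the best general
estimate so far was
$$\psi(KG(n,k))\ge\max\left\{\left\lfloor\frac t2\right\rfloor+2,\
n-3k+3\right\}\qquad(t\ge3).$$
The second term comes from the chromatic number of a single neighborhood, see
\cite{ST}. The equality $\psi=t$ was known for $t\le4$ \cite{STV} and for
$k\le3$. The case $k=2$ is in \cite{ST}, and was extended to all complements of
line graphs by Daneshpajouh, Meunier, and Mizrahi \cite{DMM}. The case $k=3$ is
due to Attias and Haviv \cite{AH}.

In Section~\ref{main} we prove that
$$\psi(KG(n,k))=n-2k+2\qquad\hbox{for all }n\ge2k.$$
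This is a special case of the inequality $\psi(KG(\FF))\ge\cd(\FF)$, where
$\FF$ is an arbitrary set system and $\cd(\FF)$ is its $2$-colorability defect.
With $\chi$ in place of $\psi$ this is Dol'nikov's theorem \cite{Dol}. For
$\psi$ the known bound was $\lceil\cd(\FF)/2\rceil+1$, see \cite{ST3,Meu}.

In Section~\ref{versus} we show that defect at least $t$ implies strong
topological $t$-chromaticity, which was left open in \cite{DM}. So our
hypothesis is a third and stronger obstruction following the two compared in
\cite{STV}, and under it the factor $1/2$ disappears. We then show that under
the hypothesis of \cite{STV} even the slight strengthening of the conclusion
asked about in that paper fails. (Another problem of \cite{STV}, on the coindex
of a suspension, was recently solved by Daneshpajouh \cite{Dan}.)

\section{Preliminaries}\label{prel}

\subsection{Topological preliminaries}

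Our reference for the notions below is \cite{Mat}. A {\em $\Zt$-space} is a
topological space with a continuous involution, and a {\em $\Zt$-map} is a
continuous map commuting with the involutions. The sphere $\mathbb S^d$ carries
the involution $x\mapsto-x$. The {\em coindex} of a $\Zt$-space is the largest
$d$ for which it receives a $\Zt$-map from $\mathbb S^d$. The Borsuk-Ulam
theorem says that there is no $\Zt$-map $\mathbb S^{d+1}\to\mathbb S^d$.

A {\em signed set} is a pair $X=(X^+,X^-)$ of disjoint subsets of $[n]$, not
both empty. We put $X^0=[n]\setminus(X^+\cup X^-)$ and $-X=(X^-,X^+)$. We write
$X\preceq Y$ if $X^+\subseteq Y^+$ and $X^-\subseteq Y^-$. A {\em flag} is a
non-empty family $\varphi$ of signed sets that is linearly ordered by
$\preceq$, and $-\varphi=\{-X:X\in\varphi\}$. If $X$ is the smallest and $Y$ is
the largest element of $\varphi$, then $Y^0\subseteq X^0$ and
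\begin{equation}\label{length}
|\varphi|\le|X^0|-|Y^0|+1.
\end{equation}

We use the Borsuk-Ulam theorem through the following weak form of Ky Fan's
lemma \cite{Fan}.

\begin{lem}\label{fan}
Let $n\ge2$. Suppose that every flag is given a value from a finite set
$\Lambda$ and a sign from $\{+,-\}$, so that
\begin{description}
\item[(i)] $\varphi$ and $-\varphi$ have the same value and opposite signs;
\item[(ii)] if $\varphi'\subseteq\varphi$ have the same value, then they have
the same sign.
\end{description}
Then there are flags $\varphi_1\subset\dots\subset\varphi_n$ with
$|\varphi_i|=i$ whose values are all different.
\end{lem}

\proof
The signed sets are the non-empty faces of the boundary of the $n$-dimensional
cross-polytope. Hence the flags are the vertices of its second barycentric
subdivision, and the simplices of this subdivision are the families of flags
linearly ordered by inclusion. Send a flag of value $\lambda$ and sign $\pm$ to
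the vertex $\pm e_\lambda$ of the cross-polytope in $\mathbb R^\Lambda$. By (i)
and (ii) this gives a simplicial $\Zt$-map from $\mathbb S^{n-1}$ to the
boundary of that cross-polytope.

If no simplex carries $n$ different values, the image lies in the
$(n-2)$-skeleton. A free simplicial $\Zt$-complex of dimension at most $n-2$
has a $\Zt$-map to $\mathbb S^{n-2}$ (\cite{Mat}, Proposition 5.3.2), so this
contradicts the Borsuk-Ulam theorem. Thus there are $n$ nested flags with
different values. Since a flag has at most $n$ elements, their sizes are
$1,\dots,n$.
\hfill$\Box$

\subsection{Topological bounds and the colorability defect}

All graphs below are finite. The {\em hom space} $H(G)$, the body of the
complex ${\rm Hom}(K_2,G)$, can be described as follows. Its points are the
pairs $(\mu,\nu)$ of probability distributions on $V(G)$ such that every vertex
in the support of $\mu$ is adjacent to every vertex in the support of $\nu$.
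The involution exchanges $\mu$ and $\nu$. The box complexes $B(G)$ and $B_0(G)$
of \cite{MZ} are $\Zt$-homotopy equivalent to $H(G)$ and to its suspension,
respectively \cite{Cs}.

\begin{defi} {\rm(\cite{ST})}
A graph $G$ is {\em topologically $t$-chromatic} if $\coind(B_0(G))\ge t-1$. It
is {\em strongly topologically $t$-chromatic} if $\coind(H(G))\ge t-2$.
\end{defi}

The second property implies the first. A subgraph of a colored graph is {\em
multicolored} if its vertices have pairwise different colors. The Zig-zag
Theorem of \cite{ST}, proved earlier for Kneser graphs by Ky Fan \cite{Fan2},
states that every proper coloring of a topologically $t$-chromatic graph
contains a multicolored $K_{\lfloor t/2\rfloor,\lceil t/2\rceil}$.

By a {\em set system} we mean a non-empty family $\FF$ of non-empty subsets of
$[n]$. Its Kneser graph $KG(\FF)$ has vertex set $\FF$, and two members are
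adjacent if they are disjoint.

\begin{defi} {\rm(\cite{Dol})}
The {\em $2$-colorability defect} $\cd(\FF)$ is the minimum of $n-|A|-|B|$ over
all pairs of disjoint sets $A,B\subseteq[n]$ neither of which contains a member
of $\FF$.
\end{defi}

The family of all $k$-subsets of $[n]$, $n\ge2k$, has defect $n-2k+2$. Adding
to the ground set new elements that lie in no member of $\FF$ changes neither
$KG(\FF)$ nor $\cd(\FF)$.

\section{Local chromatic number and the colorability defect}\label{main}

The lower bound that we improve is the following.

\begin{thm}\label{stv} {\rm(\cite{STV})}
Every strongly topologically $t$-chromatic graph $G$ with $t\ge3$ satisfies
$\psi(G)\ge\lfloor t/2\rfloor+2$.
\end{thm}

Our main result is that Dol'nikov's bound passes to the local chromatic number
with no loss.

\begin{thm}\label{local}
Every set system $\FF$ satisfies
$$\psi(KG(\FF))\ge\cd(\FF).$$
\end{thm}

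The inequality $\psi(G)\ge t$ means that every proper coloring of $G$ contains
a multicolored star $K_{1,t-1}$. Our argument also finds a second unbalanced
complete bipartite graph, and we treat the two together.

\begin{thm}\label{bip}
Let $q\in\{1,2\}$ and $\cd(\FF)\ge t>q$. Then every proper coloring of
$KG(\FF)$, with any number of colors, contains a multicolored $K_{q,t-q}$.
\end{thm}

Labeling signed sets by colors or by their size is the method of Matou\v{s}ek
\cite{MatC} and Ziegler \cite{Zie}. It compares the colors found inside two
{\em disjoint} sets. In combination with Ky Fan's lemma it produces $t$ colors
shared between the two sets, which explains the factor $1/2$ in the earlier
bounds. We label flags instead, and compare two {\em overlapping} sets. It can
now happen that both sets contain exactly the same colors. But each of these
colors then counts on both sides, and this makes up for the extra labels such
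flags need.

We prepare the proof of Theorem~\ref{bip} with some notation and two lemmas.
Fix $q$, $t$, $\FF$, and a proper coloring $c$ of $KG(\FF)$ by integers. By
enlarging the ground set we may assume $n\ge2t$. For $S\subseteq[n]$ let
$$C(S)=\{c(E):E\in\FF,\ E\subseteq S\}.$$
Clearly $S\subseteq S'$ implies $C(S)\subseteq C(S')$. Since $c$ is proper and
$\cd(\FF)\ge t$, any two disjoint sets $S,S'\subseteq[n]$ satisfy
\begin{gather}
C(S)\cap C(S')=\emptyset,\label{proper}\\
C(S)\cup C(S')\ne\emptyset\quad\hbox{if }n-|S|-|S'|<t.\label{defect}
\end{gather}

Let $\varphi$ be a flag with smallest element $X$ and largest element $Y$. Let
$Z$ be obtained from $X^0$ by deleting its $t-q$ largest elements, with
$Z=\emptyset$ if $|X^0|\le t-q$. Together with $Z$, the sets
$$A=Y^+\setminus Z,\qquad B=Y^-\setminus Z,\qquad D=Y^0\setminus Z$$
partition $[n]$. As $D\subseteq X^0\setminus Z$, we have $|D|\le t-q$. Define
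\begin{align*}
T^+_\varphi&=A\cup D, & R^+_\varphi&=[n]\setminus T^+_\varphi=B\cup Z=Y^-\cup Z,\\
T^-_\varphi&=B\cup D, & R^-_\varphi&=[n]\setminus T^-_\varphi=A\cup Z=Y^+\cup Z.
\end{align*}
Replacing $\varphi$ by $-\varphi$ exchanges $T^+_\varphi$ with $T^-_\varphi$
and $R^+_\varphi$ with $R^-_\varphi$.

When we pass to a subflag, the sets $Y^+$, $Y^-$, and $X^0$ can only shrink.
The same is true of $Z$, since it consists of those elements of $X^0$ that have
at least $t-q$ larger elements in $X^0$. Therefore
\begin{equation}\label{mono}
\varphi'\subseteq\varphi\quad\hbox{implies}\quad
R^\pm_{\varphi'}\subseteq R^\pm_\varphi\quad\hbox{and}\quad
T^\pm_{\varphi'}\supseteq T^\pm_\varphi.
\end{equation}

\begin{defi}
A flag $\varphi$ is {\em poor} if $|C(R^+_\varphi)|<q$ or $|C(R^-_\varphi)|<q$.
A flag that is not poor is {\em tied} if $C(T^+_\varphi)=C(T^-_\varphi)$, and
{\em ordinary} otherwise.
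\end{defi}

\begin{lem}\label{poor}
If $\varphi$ is poor, then $C(R^+_\varphi)\ne C(R^-_\varphi)$.
\end{lem}

\proof
Suppose that $C(A\cup Z)=C(B\cup Z)=Q$, so $|Q|<q$. The disjoint sets $A\cup Z$
and $B$ miss only $D$, hence $Q\ne\emptyset$ by (\ref{defect}). This forces
$q=2$, $|Q|=1$, and $|D|\le t-2$.

Choose an inclusion-minimal $Z_1\subseteq Z$ with $C(A\cup Z_1)\ne\emptyset$,
and let $Z_2=Z\setminus Z_1$. We claim that $C(B\cup Z_2)\ne\emptyset$. If
$Z_1=\emptyset$, this set is $Q$. Otherwise take $z\in Z_1$. The disjoint sets
$A\cup(Z_1\setminus\{z\})$ and $B\cup Z_2$ miss $|D|+1<t$ elements, and the
first contains no member of $\FF$. So the claim follows from (\ref{defect}).
Now $C(A\cup Z_1)$ and $C(B\cup Z_2)$ are both equal to the one-element set
$Q$, contradicting (\ref{proper}).
\hfill$\Box$

\begin{lem}\label{tied}
If $\varphi$ is tied, with smallest element $X$ and largest element $Y$, then
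$$|X^0|+|Y^0|\ge2t-q.$$
\end{lem}

\proof
We have $C(A)\subseteq C(T^+_\varphi)=C(T^-_\varphi)$, while $A$ is disjoint
from $T^-_\varphi$. So $C(A)=\emptyset$ by (\ref{proper}), and in the same way
$C(B)=\emptyset$. Hence $|D|+|Z|\ge t$ by (\ref{defect}). As $|D|<t$, the set
$Z$ is not empty, and so $|Z|=|X^0|-(t-q)$. Thus
$|Y^0|\ge|D|\ge t-|Z|=2t-q-|X^0|$.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{bip}.}
We give each flag $\varphi$ a value and a sign. Values given to flags of
different types are regarded as different. In each case we say when the sign is
$+$; otherwise it is $-$.
\begin{itemize}
\item If $\varphi$ is ordinary, its value is the largest color in the symmetric
difference of $C(T^+_\varphi)$ and $C(T^-_\varphi)$. The sign is $+$ if this
color lies in $C(T^+_\varphi)$.
\item If $\varphi$ is tied and has smallest element $X$, its value is $|X^0|$.
The sign is $+$ if the least element of $X^+\cup X^-$ lies in $X^+$.
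\item If $\varphi$ is poor, put $\rho^\pm=\min\{|C(R^\pm_\varphi)|,q\}$. Its
value is $\rho^++\rho^-$. The sign is $+$ if $\rho^+>\rho^-$. It is also $+$ if
$\rho^+=\rho^-$ and the largest color in the symmetric difference of
$C(R^+_\varphi)$ and $C(R^-_\varphi)$ lies in $C(R^+_\varphi)$.
\end{itemize}
By Lemma~\ref{poor} the last rule makes sense, and the values of poor flags lie
in $\{1,\dots,2q-1\}$.

Condition (i) of Lemma~\ref{fan} is immediate. To check (ii), let
$\varphi'\subseteq\varphi$ have the same value. Suppose they are ordinary, with
value $\gamma$. If $\gamma\in C(T^+_\varphi)$, then
$\gamma\in C(T^+_{\varphi'})$ by (\ref{mono}), and likewise for $T^-$. So the
signs agree. If the flags are tied, their smallest elements are comparable and
have the same size, hence coincide. If they are poor, then by (\ref{mono}) they
have the same $\rho^+$ and the same $\rho^-$. This settles the case
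$\rho^+\ne\rho^-$. If $\rho^+=\rho^-$, both numbers are less than $q$. Then the
nested sets $C(R^\pm_{\varphi'})\subseteq C(R^\pm_\varphi)$ have equal size and
coincide, and again the signs agree.

Lemma~\ref{fan} now provides flags $\varphi_1\subset\dots\subset\varphi_n$ with
$|\varphi_i|=i$ and with different values. At most $2q-1<n$ of them are poor,
and by (\ref{mono}) the poor ones come first. Let $\varphi_h$ be the first one
that is not poor, so $h\le2q$. Put $C^\pm=C(T^\pm_{\varphi_h})$. By
(\ref{mono}) we have $C(T^\pm_{\varphi_i})\subseteq C^\pm$ for all $i\ge h$. We
claim that
\begin{equation}\label{goal}
|C^+|+|C^-|\ge2t-3q+1.
\end{equation}

If no $\varphi_i$ is tied, the values of $\varphi_h,\dots,\varphi_n$ are
$n-h+1\ge2t-2q+1$ different colors in $C^+\cup C^-$, and (\ref{goal}) holds.

Otherwise let $\varphi_j$ be the first tied flag. Let $X$ and $Y$ be its
smallest and largest elements, and let
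$$P=C(T^+_{\varphi_j})=C(T^-_{\varphi_j})\subseteq C^+\cap C^-.$$
None of the $n-j+1$ flags $\varphi_j,\dots,\varphi_n$ is poor. They all contain
$X$, so the tied ones among them have values between $|X^0|$ and $n-1$. Hence
at most $n-|X^0|$ of them are tied, and at least $|X^0|-j+1$ are ordinary. By
(\ref{mono}) the values of these ordinary flags are colors in $P$. Therefore
$$|P|\ge|X^0|-j+1.$$
For $h\le i<j$ the flag $\varphi_i$ is ordinary, and both
$C(T^+_{\varphi_i})$ and $C(T^-_{\varphi_i})$ contain $P$. So the values of
these flags are $j-h$ different colors in $(C^+\cup C^-)\setminus P$. We
conclude that
\begin{align*}
|C^+|+|C^-|&\ge2|P|+j-h\\
&\ge2|X^0|-j+2-2q\\
&\ge|X^0|+|Y^0|+1-2q&&\hbox{by (\ref{length}), as }j=|\varphi_j|,\\
&\ge2t-3q+1&&\hbox{by Lemma~\ref{tied}.}
\end{align*}
This proves (\ref{goal}).

Since $q\le2$, we have $2t-3q+1\ge2(t-q)-1$. So one of $C^+$ and $C^-$, say
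$C^+$, has at least $t-q$ elements. Thus $T^+_{\varphi_h}$ contains $t-q$
members of $\FF$ with different colors. As $\varphi_h$ is not poor, the
complement $R^+_{\varphi_h}$ contains $q$ members with different colors. These
$t$ members are the vertices of a $K_{q,t-q}$, which is multicolored by
(\ref{proper}).
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{local}.}
Let $t=\cd(\FF)$. The statement is trivial for $t\le1$. For $t\ge2$,
Theorem~\ref{bip} with $q=1$ gives a multicolored $K_{1,t-1}$ in every proper
coloring. The closed neighborhood of its center receives at least $t$ colors.
\hfill$\Box$

\begin{cor}\label{kneser}
For all $k\ge1$ and $n\ge2k$ we have
$$\psi(KG(n,k))=\chi(KG(n,k))=n-2k+2.$$
\end{cor}

\proof
Theorem~\ref{local} gives $\psi(KG(n,k))\ge n-2k+2$. The map
$E\mapsto\min(E\cup\{n-2k+2\})$ is a proper coloring with $n-2k+2$ colors.
\hfill$\Box$

\medskip\noindent
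{\em Remark 1.}
The Schrijver graph $SG(n,k)$ is an induced subgraph of $KG(n,k)$ with the same
chromatic number $t$. For fixed $t\ge3$ and large $k$ its local chromatic
number is $\lfloor t/2\rfloor+2$ \cite{ST,STV}. By Corollary~\ref{kneser}, the
vertices deleted to obtain it make no difference to $\chi$, but account for
about half of $\psi$ when $t$ is large.
\hfill$\Diamond$

\medskip

For $t\le7$, Theorem~\ref{bip} and the Zig-zag Theorem show that every proper
coloring of a $t$-chromatic Kneser graph contains a multicolored $K_{q,t-q}$
for every $1\le q<t$. For colorings with exactly $t$ colors this holds for all
$t$ \cite{ST3}. Our proof uses $q\le2$ both in Lemma~\ref{poor} and in its last
step, and we do not know the answer in general.

\medskip\noindent
{\em Question.} Let $\cd(\FF)\ge t$ and $3\le q<\lfloor t/2\rfloor$. Must every
proper coloring of $KG(\FF)$ contain a multicolored $K_{q,t-q}$?

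\section{Colorability defect versus strong topological
$t$-chromaticity}\label{versus}

We now compare the hypotheses of Theorems~\ref{stv} and \ref{local}. It is
known that $\cd(\FF)\ge t$ makes $G=KG(\FF)$ topologically $t$-chromatic.
Daneshpajouh and Meunier (\cite{DM}, Question 4) asked whether $\cd(\FF)$ can
exceed $\coind(B(G))+2$. It cannot. The proof adapts the map used in \cite{ST}
for Kneser and Schrijver graphs, which goes back to B\'ar\'any \cite{Bar}, by
letting a threshold vary with the point of the sphere.

\begin{prop}\label{strong}
If $\cd(\FF)\ge t\ge2$, then $KG(\FF)$ is strongly topologically $t$-chromatic.
\end{prop}

\proof
For $a=(a_1,\dots,a_{t-1})\in\mathbb S^{t-2}$ let
$p_a(v)=a_1v+a_2v^2+\dots+a_{t-1}v^{t-1}$, and put
$$\alpha(a)=\max_{E\in\FF}\min_{v\in E}p_a(v),\qquad
\beta(a)=\min_{E\in\FF}\max_{v\in E}p_a(v),\qquad
\theta(a)=\frac{\alpha(a)+\beta(a)}2.$$
These functions are continuous. From $\beta(a)=-\alpha(-a)$ we get
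$\theta(-a)=-\theta(a)$.

The polynomial $p_a$ is not constant, so it takes the value $\theta(a)$ at most
$t-1$ times. Hence one of the sets $\{v\in[n]:p_a(v)>\theta(a)\}$ and
$\{v\in[n]:p_a(v)<\theta(a)\}$ contains a member of $\FF$. That is,
$\alpha(a)>\theta(a)$ or $\beta(a)<\theta(a)$. By the definition of $\theta$
these two inequalities are equivalent, so both hold.

We can therefore let $\mu_a$ be the probability distribution on $\FF$ in which
the weight of $E$ is proportional to
$\max\{0,\min_{v\in E}p_a(v)-\theta(a)\}$. It depends continuously on $a$. We
have $p_a>\theta(a)$ on each set in the support of $\mu_a$, and
$p_a<\theta(a)$ on each set in the support of $\mu_{-a}$. Thus
$a\mapsto(\mu_a,\mu_{-a})$ is a $\Zt$-map $\mathbb S^{t-2}\to H(KG(\FF))$.
\hfill$\Box$

\medskip

So topological $t$-chromaticity, strong topological $t$-chromaticity, and
defect at least $t$ are successively stronger conditions. By
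\cite{ST,STV} and Theorem~\ref{local}, for $t\ge3$ the least local chromatic
numbers they allow are
$$\left\lceil\frac t2\right\rceil+1,\qquad
\left\lfloor\frac t2\right\rfloor+2,\qquad\hbox{and}\qquad t.$$

For $t=2r$, Theorem~\ref{stv} guarantees a multicolored $K_{1,r+1}$. It is
asked in \cite{STV} whether, for $r\ge3$, strong topological $t$-chromaticity
even forces a multicolored $K_{r-1,r+1}$. A topological version is also asked
there: if $\mathbb S^{2r-2}$ is covered by finitely many open sets containing no
antipodal pair, must some point lie in $r+1$ of them while its antipode lies in
$r-1$? Both answers are negative, already with $2$ in place of $r-1$.

\begin{thm}\label{cover}
For every $r\ge2$ the sphere $\mathbb S^{2r-2}$ has a cover by open sets
$U_1,\dots,U_{2r+1}$ such that
\begin{description}
\item[(i)] no $U_i$ contains a pair of antipodal points;
\item[(ii)] no point lies in $r+2$ of the sets;
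\item[(iii)] if $w$ lies in $r+1$ of the sets, then $-w$ lies in only one.
\end{description}
\end{thm}

\proof
Let $V=\{x\in\mathbb R^{2r+1}:\sum_ix_i=0\}$, a space of dimension $2r$. For
$x\in V$ let $M(x)$ be the set of indices at which $x$ attains its largest
coordinate. If $x\ne0$, then $M(x)$ and $M(-x)$ are disjoint. Call $x$ {\em bad}
if $|M(x)|\ge r+2$, or if $|M(x)|\ge r+1$ and $|M(-x)|\ge2$. For $x\ne0$ the
vectors $x$ and $-x$ cannot both be bad, since there are only $2r+1$ indices.

The bad vectors form a closed set, covered by finitely many linear subspaces
$L_1,\dots,L_m$ of $V$ of dimension $r-1$. These are the subspaces on which
some $r+2$ coordinates agree, and those on which some $r+1$ coordinates agree
and two further coordinates agree with each other. Each sum $L_i+L_j$ has
dimension at most $2r-2$, so we can choose a unit vector $u\in V$ lying in none
of these sums. Let $S\cong\mathbb S^{2r-2}$ be the unit sphere of the
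orthogonal complement of $u$ in $V$.

Consider the closed set
$$\{(w,s)\in S\times\mathbb R:\ w+su\hbox{ is bad}\}.$$
It is bounded, for otherwise $u$ would be a limit of vectors $(w+su)/s$ in one
of the $L_i$. Choose $s_0$ larger than $|s|$ for all its elements, and let $W$
be its projection to $S$, a compact set. We claim that $W\cap(-W)=\emptyset$.
Indeed, suppose that $w+su$ and $-w+s'u$ are both bad. Their sum $(s+s')u$ lies
in some $L_i+L_j$, so $s'=-s$. They are then non-zero bad vectors that are
negatives of each other, which is impossible.

Take a continuous function $f:S\to\mathbb R$ equal to $s_0$ on $W$ and to $0$
on $-W$, and set
$$g(w)=w+(f(w)-f(-w))u.$$
Then $g(-w)=-g(w)\ne0$. No vector $g(w)$ is bad: otherwise $w\in W$ and
$g(w)=w+s_0u$, against the choice of $s_0$. Hence the closed sets
$F_i=\{w\in S:i\in M(g(w))\}$ cover $S$ and satisfy (i)--(iii). For a cover,
these conditions say that certain intersections of the sets $F_i$ and $-F_i$
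are empty. By compactness the intersections stay empty when each $F_i$ is
replaced by a small enough open neighborhood $U_i$.
\hfill$\Box$

\begin{cor}
Let $t=2r\ge4$ and $1\le a\le b$. A multicolored $K_{a,b}$ occurs in every
proper coloring of every strongly topologically $t$-chromatic graph if and only
if $b\le r$ or $(a,b)=(1,r+1)$. Moreover, one such graph has a proper
$(t+1)$-coloring that avoids all the other multicolored complete bipartite
graphs at once.
\end{cor}

\proof
The listed subgraphs occur by the Zig-zag Theorem and Theorem~\ref{stv}. Every
other $K_{a,b}$ contains $K_{1,r+2}$ or $K_{2,r+1}$, so it is enough to avoid
these two.

Take the cover of Theorem~\ref{cover}. Choose $\delta>0$ such that every closed
ball of radius $\delta$ in $\mathbb S^{2r-2}$ lies in some $U_i$. Take a
centrally symmetric triangulation of the sphere whose simplices have diameter
at most $\delta/2$. We use a standard finite version of the Borsuk graph,
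cf.\ \cite{Cs}: the vertices of $G$ are those of the triangulation, and $v$ is
adjacent to $w$ if $v$ and $-w$ lie in a common simplex. Color each vertex $v$
by an index $c(v)$ such that $U_{c(v)}$ contains the ball of radius $\delta$
around $v$.

Consider a complete bipartite subgraph with non-empty sides $I$ and $J$, and
fix $v\in I$. Every vertex of $J$ is within $\delta/2$ of $-v$, and hence every
vertex of $I$ is within $\delta$ of $v$. So $v\in U_i$ for all colors $i$ on
$I$, and $-v\in U_i$ for all colors $i$ on $J$. Applied to a single edge, this
and (i) show that $G$ has no loops and that $c$ is proper. By (ii) and (iii)
there is no multicolored $K_{1,r+2}$ or $K_{2,r+1}$.

Finally, let $\mu_x$ be the distribution on $V(G)$ given by the barycentric
coordinates of $x\in\mathbb S^{2r-2}$. Then $x\mapsto(\mu_x,\mu_{-x})$ is a
$\Zt$-map $\mathbb S^{t-2}\to H(G)$, so $G$ is strongly topologically
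$t$-chromatic.
\hfill$\Box$

\end{document}
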